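\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{Corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{Remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title{Unirationality of quadric bundles over function fields of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be the function field of a curve over a field $k$. We prove that every quadric bundle $\mathcal{Q}^h\rightarrow\mathbb{P}^1_F$ of relative dimension $h\geq 3$ is unirational when $k$ is finite of odd characteristic. When $k$ is real closed, $p$-adic, or any large field of characteristic zero, $\mathcal{Q}^h$ is unirational if and only if it has a smooth point. No hypothesis is made on the discriminant or on the singularities. We deduce the same statements for quadric bundles over $\mathbb{P}^2_k$.
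\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A variety is unirational if it is dominated by a projective space. Over an infinite field this requires a smooth rational point. Whether such a point is enough for a quadric bundle $\mathcal{Q}^h\rightarrow\mathbb{P}^1$ is a classical open question, and the known results are of two kinds.

Results of the first kind bound the degree $\delta$ of the discriminant. J. Koll\'ar and M. Mella treated conic bundles with $\delta\leq 7$ \cite{KM17}, and the case $\delta=8$ is studied in \cite{CGM25}. A. Massarenti proved that a general quadric bundle with $\delta$ odd is unirational if $\delta\leq 3h+4$, and over a number field if $\delta\leq 4h+3$ \cite{Mas22}. He also obtained results over finite fields and, by working over function fields, for bases of higher dimension. These again require $\delta$ to be bounded in terms of $h$.

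Results of the second kind allow any discriminant but restrict the field. A field is large if the rational points are dense on every variety having a smooth rational point. Real closed fields, $p$-adic fields and fields of Laurent series are large. Extending work of V. I. Yanchevski\u{\i} \cite{Yan85}, Koll\'ar answered the question over large fields of characteristic zero \cite[Corollary 1.8 and Remark 1.10]{Kol99}. For finite fields see \cite{KS03} and \cite{Bou24}.

The function field of a curve is never large. In particular, Koll\'ar's theorem does not apply to quadric bundles over $\mathbb{P}^2$. In this paper we answer the question over such function fields in relative dimension at least three.

\begin{thm}\label{thA}
Let $F$ be a global field of odd characteristic. Then every quadric bundle $\mathcal{Q}^h\rightarrow\mathbb{P}^1_F$ with $h\geq 3$ is unirational.
\end{thm}

\begin{thm}\label{thB}
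Let $F$ be the function field of a curve over a large field of characteristic zero. Then a quadric bundle $\mathcal{Q}^h\rightarrow\mathbb{P}^1_F$ with $h\geq 3$ is unirational if and only if it has a smooth point.
\end{thm}

\begin{Corollary}\label{corC}
Let $\mathcal{Q}^h\rightarrow\mathbb{P}^2_k$ be a quadric bundle with $h\geq 3$. If either
\begin{itemize}
\item[(i)] $k$ is finite of odd characteristic; or
\item[(ii)] $k$ is large of characteristic zero and $\mathcal{Q}^h$ has a smooth point;
\end{itemize}
then $\mathcal{Q}^h$ is unirational.
\end{Corollary}

For instance, this applies to divisors of bidegree $(d,2)$ in $\mathbb{P}^2\times\mathbb{P}^n$ with smooth generic fiber, for every $d$ and every $n\geq 4$.

These quadric bundles need not have a rational section. A section is guaranteed for $h\geq 7$ when $k$ is finite, by the theorems of Chevalley--Warning and Lang, and for $h\geq 15$ when $k$ is $p$-adic \cite{Lee13}. Anisotropic Pfister forms show that both bounds are sharp. Over $\mathbb{R}$ no value of $h$ forces a section.

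By the criterion of Enriques we have to produce a section after a rational base change, and it is enough to do so for $h=3$. We proceed as follows:
\begin{itemize}
\item[-] when $k$ is large and $F=k(B)$, we construct a rationally connected variety of sections over $B$, find a point on it by patching, and apply Koll\'ar's theorem to this variety;
\item[-] when $k$ is finite, we first make the degeneration divisor smooth by a Kummer base change. A second base change removes a parity obstruction, and then the Clifford invariant has index at most two. We conclude by a local-global principle in degree three cohomology.
\end{itemize}
The idea of passing from curves to surfaces through the fibers of an Abel map on a space of sections is due to A. J. de Jong, X. He and J. Starr \cite{dJHS11}. The index reduction in Section \ref{sec_tw} adapts to rank two the method of M. Lieblich \cite{Lie15}, which gives index at most four for an arbitrary class of order two. That method builds on ideas of K. O'Grady \cite{OG96} and of de Jong, see \cite{Lie11b}. A local-global principle for zero-cycles on rationally connected varieties appears in the recent work of Z. Tian and Z. Xu \cite{TX26}; we do not use it.

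Our results do not settle the general question. We prove nothing for $h=1,2$, and nothing over number fields.

\subsection*{Conventions on the base field and terminology}
All fields have characteristic different from two. Points and unirationality are understood over the field of definition. In the expression ``function field of a curve'' the curve is smooth, projective and geometrically integral. Projective bundles parametrize lines. We refer to \cite{Lam05} for the theory of quadratic forms.

\section{Quadric bundles and rational base change}\label{sec_pre}
In this section we fix the notation and state the results that we will quote.

\begin{Definition}
A quadric bundle $\pi:\mathcal{Q}^h\rightarrow\mathbb{P}^m$ is a morphism from an integral variety whose generic fiber is a smooth quadric of dimension $h$. We denote by $q$ a quadratic form of rank $h+2$ defining the generic fiber.
\end{Definition}

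\begin{Remark}(Enriques's criterion)\label{Enr}
Assume that $q$ becomes isotropic after pulling back by a dominant map $\mathbb{P}^m\dasharrow\mathbb{P}^m$. An isotropic quadric is rational, so the pull-back of $\mathcal{Q}^h$ is rational and $\mathcal{Q}^h$ is unirational \cite[Proposition 10.1.1]{IP99}. It is enough that a subform of $q$ becomes isotropic.
\end{Remark}

\begin{Remark}(Large fields)\label{large}
If $k$ is large, then a $k$-variety with a $k((\tau))$-point has a $k$-point \cite[Proposition 1.1]{Pop96}.
\end{Remark}

We will use Koll\'ar's theorem in the following form.

\begin{Proposition}\label{Kol}
Let $k$ be large of characteristic zero. Let $Z$ be a smooth geometrically integral variety with a point, having a smooth compactification $\overline{Z}$ which is geometrically rationally connected. If $\tau$ is a non constant regular function on $Z$, then $Z$ has a $k(s)$-point at which $\tau\notin k$.
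\end{Proposition}
\begin{proof}
By \cite[Theorem 1.4 and Remark 1.10]{Kol99} there is a very free curve $\mathbb{P}^1\rightarrow\overline{Z}$ over $k$. It is a smooth point of $\Hom(\mathbb{P}^1,\overline{Z})$, so the $k$-points are dense in its component. A general member of this component joins two general points of $\overline{Z}$. Hence it meets $Z$, and $\tau$ is not constant on it.
\end{proof}

The next statement is the case of \cite[Theorem 4.2]{HHK09} in which the model is $B\times_k k[[\tau]]$ and there are two patches.

\begin{thm}[Harbater--Hartmann--Krashen]\label{HHK}
Let $B$ be a smooth projective geometrically integral curve over $k$, $b\in B$ a closed point, and $R=\mathcal{O}(B\setminus\{b\})$. A quadratic form of rank at least three over $k((\tau))(B)$ is isotropic if it is isotropic over the fraction fields of $R[[\tau]]$ and of $\widehat{\mathcal{O}}_{B,b}[[\tau]]$.
\end{thm}

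Over finite fields we will need the following result \cite{CTSS83}, \cite[Theorem 0.7]{Kat86}.

\begin{thm}[Colliot-Th\'el\`ene--Sansuc--Soul\'e, Kato]\label{Kato}
Let $S$ be a smooth projective integral surface over a finite field $k$. A class in $H^3(k(S),\mathbb{Z}/2)$ whose residue along every curve of $S$ vanishes is zero.
\end{thm}

\section{Sections of quadric threefold bundles over a curve}\label{sec_sec}
In this section $\kappa$ is a field of characteristic zero, $C$ is a smooth projective geometrically integral curve of genus $g$ over $\kappa$, and $q$ is a diagonal form of rank five over $\kappa(C)$.

Let $x\in C$ be a closed point with uniformizer $\varpi_x$. Rescaling and permuting the coordinates, we can write
$$
q\cong\lambda_x(q_x\perp\varpi_x q_x'),
$$
where $q_x,q_x'$ are diagonal with unit entries. The reduction $\overline{q}_x$ can be chosen to be either of the two residue forms of $q$ at $x$. We fix such a choice for each $x$, with $q_x=q$ for almost all $x$, and we assume that
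\begin{equation}\label{adm}
\text{for each $x$, either $\overline{q}_x$ has rank at least three or it is a hyperbolic plane.}
\end{equation}
These choices define a rank five vector bundle $\mathcal{E}$ on $C$ and a quadratic form on it with values in a line bundle. We get a quadric bundle $\mathcal{X}\subset\mathbb{P}(\mathcal{E})$ whose fiber at $x$ has equation $\overline{q}_x=0$.

A fiber of rank two is a union of two hyperplanes defined over $\kappa(x)$. Label them $+$ and $-$. Let $\mathcal{X}^{\pm}$ be the smooth locus of $\mathcal{X}\rightarrow C$ with all the hyperplanes labelled $\mp$ removed. The fibers of $\mathcal{X}^{\pm}\rightarrow C$ are geometrically irreducible.

\begin{Proposition}\label{sections}
Let $K$ be a large field containing $\kappa$, and assume that $\mathcal{X}^-_K\rightarrow C_K$ has a section. Then there is a smooth geometrically integral $\kappa$-variety $Y$, parametrizing sections of $\mathcal{X}^+\rightarrow C$, such that:
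\begin{itemize}
\item[(i)] $Y(K)\neq\emptyset$;
\item[(ii)] for some $d$ there is a dominant morphism $Y\rightarrow\Pic^d_C$ whose generic fiber is geometrically integral and geometrically rational.
\end{itemize}
\end{Proposition}
\begin{proof}
\emph{Step 1: projection from the given section.} In this step we work over $K$. Let $\ell\subset\mathcal{E}$ be the line subbundle given by the section of $\mathcal{X}^-$. The section lies in the smooth locus, so locally on $C$ there are coordinates $(u,w,v)$, with $w=(w_1,w_2,w_3)$, in which
$$
q=uv-q'(w),\qquad \ell=\{u=w=0\},\qquad \ell^{\perp}=\{u=0\}.
$$
Let $H\subset\mathcal{X}$ be the divisor $\{u=0\}$ and set $\mathcal{A}=\mathcal{X}\setminus H$. Projection from $\ell$, given locally by $w/u$, identifies $\mathcal{A}$ with the bundle of splittings of $\mathcal{E}/\ell\rightarrow\mathcal{E}/\ell^\perp$. This is a torsor under the rank three bundle
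$$
U=\mathcal{H}om(\mathcal{E}/\ell^{\perp},\ell^{\perp}/\ell).
$$
Moreover, $\mathcal{A}$ is contained in $\mathcal{X}^+$ and is dense in each of its fibers. Indeed, a fiber of rank two has equation $uv=0$, and its component $\{u=0\}$ contains $\ell$ and so is labelled $-$.

Let $C^\circ\subset C$ be the open set over which $\mathcal{X}$ has smooth fibers, and let $P\rightarrow C^\circ$ be the conic bundle $\{q'=0\}\subset\mathbb{P}(U)$. Let $H^\circ$ be the part of $H$ over $C^\circ$ with the section $\ell$ removed. Then $H^\circ\rightarrow P$ is an $\mathbb{A}^1$-bundle.

Call a section $y$ of $\mathcal{X}^+$ transversal if it meets $H$ only along $H^\circ$, and transversally. In this case $y\cap H$ projects to a reduced subscheme $\xi\subset P$, of some length $n$, which maps isomorphically onto a divisor $D\subset C^\circ$. We have
\begin{equation}\label{abel}
\mathcal{O}_C(D)\cong y^*\mathcal{O}(1)\otimes(\mathcal{E}/\ell^\perp).
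\end{equation}
As a rational section of $\mathcal{A}$, $y$ is regular off $D$ and has simple poles along $D$, with polar parts spanning the lines $\xi$. Conversely, any such rational section is a transversal section: near $D$ we take for $u$ an equation of $D$, and $v=q'(w)/u$ is regular because the polar parts are isotropic.

Let $U_\xi\subset U(D)$ be the sheaf of sections with polar parts in the lines $\xi$. The rational sections of $\mathcal{A}$ with at most these poles are the global sections of a torsor under $U_\xi$. They form an affine space when $H^1(U_\xi)=0$. Let $\mathcal{F}_n$ be the open set of transversal sections for which $\xi$ has length $n$ and $H^1(U_\xi)=0$. Then $\mathcal{F}_n$ is an open subset of an affine bundle over an open subset of $\Sym^nP$. In particular, it is geometrically irreducible if it is not empty.

We record two facts.
\begin{itemize}
\item[(a)] Translation by local sections of $U_\xi$ deforms a transversal section $y$. So $U_\xi$ is a subsheaf of full rank of the normal bundle $N_y$.
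\item[(b)] Let $Z$ be a divisor on $C$. If $\xi$ contains $h^1(U(-Z))$ general points of $P$, then $H^1(U_\xi(-Z))=0$.
\end{itemize}
To see (b), note that the dual of $H^1(U_\xi(-Z))$ consists of the sections of $U^\vee\otimes\omega_C(Z)$ annihilating the lines $\xi$. A non zero section does not annihilate a general point of $P$, since a smooth conic spans its plane.

\emph{Step 2: definition of $Y$ and proof of} (i). Set $c=h^1(U)+2$, and fix a divisor $Z_0$ on $C$ of degree at least $c+g$. Choose finitely many distinct closed points of $P$ of total degree
$$
n\geq\max\{c,\ 2g,\ h^1(U(-Z_0))\},
$$
and set $d=n-\deg(\mathcal{E}/\ell^\perp)$. Let $Y$ be the scheme of sections $y$ of $\mathcal{X}^+$ such that $\deg y^*\mathcal{O}(1)=d$ and $H^1(N_y(-Z))=0$ for every geometric effective divisor $Z$ of degree $c$. It is smooth and quasi-projective. Its definition involves $\ell$ only through the integers $c$ and $d$, so $Y$ is defined over $\kappa$.

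The chosen points give a smooth $K$-point of $\Sym^nP$. Since $K$ is large, (b) provides $\xi\in(\Sym^nP)(K)$ as in Step 1 with $H^1(U_\xi(-Z_0))=0$. If $Z$ is effective of degree at most $c$, then $Z_0-Z$ is geometrically equivalent to an effective divisor, and hence $H^1(U_\xi(-Z))=0$. In particular $H^1(U_\xi)=0$ and $U_\xi$ is globally generated. A general $K$-point $y$ of the affine space attached to $\xi$ therefore has a pole at every point of $D$. So $y\in\mathcal{F}_n$, and $y\in Y(K)$ by (a).

\emph{Step 3: irreducibility and proof of} (ii). Let $Y'$ be a component of $Y_{\overline{K}}$. Since $c\geq 2$, the evaluation map from $Y'\times C$ to the space of $1$-jets of sections of $\mathcal{X}^+$ is smooth. The jets based on $H\setminus H^\circ$, or tangent to $H^\circ$, form a subset of codimension at least two. Here we use that $H$ contains no fiber of $\mathcal{X}^+$. Hence a general $y\in Y'$ is transversal.

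Pick $c$ points of $y\cap H$. At each of them the tangent space of $H^\circ$ maps isomorphically onto the fiber of $N_y$, and $H^0(N_y)$ surjects onto the sum of these $c$ fibers. So by deforming $y$ we can move them to $c$ general points of $H^\circ$. By (b) the deformed section lies in $\mathcal{F}_n$. Thus every component of $Y_{\overline{K}}$ meets the irreducible open set $\mathcal{F}_n$, and $Y$ is geometrically integral.

Finally, consider the Abel map $Y\rightarrow\Pic^d_C$, $y\mapsto y^*\mathcal{O}(1)$. By (\ref{abel}) it agrees on $\mathcal{F}_n$, up to a translation, with
$$
\mathcal{F}_n\longrightarrow\Sym^nP\longrightarrow\Sym^nC\longrightarrow\Pic^n_C.
$$
Over $\overline{K}$, Tsen's theorem shows that $P$ is birational to $C\times\mathbb{A}^1$ over $C$. So $\Sym^nP$ is birational to a vector bundle over $\Sym^nC$. The last map is a projective bundle since $n\geq 2g$. Therefore $Y_{\overline{K}}$ is birational, over $\Pic^d_C$, to the product of $\Pic^d_C$ with a projective space.
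\end{proof}

\section{Quadric bundles over large fields}\label{sec_large}
In this section $k$ is a large field of characteristic zero and $F=k(B)$ is the function field of a curve.

\begin{Proposition}\label{main_large}
Let $q=\langle a_1,\dots,a_5\rangle$, with $a_i\in F[t]$ and $a_i(0)\neq 0$. Assume that $q_0=\langle a_1(0),\dots,a_5(0)\rangle$ is isotropic over $F$. Then $q$ becomes isotropic over $F(s)$ under a substitution $t=f\cdot\tau(s)$ with $f\in F^*$ and $\tau(s)\in k(s)\setminus k$.
\end{Proposition}
\begin{proof}
\emph{Step 1: choice of $f$.} At each closed point $x\in\mathbb{A}^1_F$ where some $a_i$ vanishes, one of the two residue forms of $q$ has rank at least three. Call it $r_x$. By the Tsen--Lang theorem there is a finite extension $L/k$ such that $q$ is isotropic over $L(B)(t)$, and each $r_x$ is isotropic over every factor of $L\otimes_kF(x)$.

Let $T\subset B$ be a finite set containing the zeros and poles of the $a_i(0)$, and the poles of the coefficients of the $a_i/a_i(0)$. Choose a closed point $b_\infty\notin T$ whose residue field contains $L$. For instance, take a preimage, under a finite map $B\rightarrow\mathbb{P}^1$, of a suitable primitive element of $L/k$. Set $R=\mathcal{O}(B\setminus\{b_\infty\})$. If $f\in R$ is non zero and vanishes to sufficiently high order along $T$, then
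\begin{equation}\label{gi}
g_i:=\frac{a_i(f\tau)}{a_i(0)}\in 1+\tau R[\tau],\qquad g_i\equiv 1 \bmod\mathfrak{m}_b\ \text{ for all } b\in T.
\end{equation}
Set $t=f\tau$, $\kappa=k(\tau)$, $K=k((\tau))$ and $C=B_\kappa$. We view $q$ as a form over $\kappa(C)=F(\tau)$.

\emph{Step 2: $q$ is isotropic over $K(B)$.} The $g_i$ are squares in $R[[\tau]]$, so $q\cong q_0$ over its fraction field. The ring $\widehat{\mathcal{O}}_{B,b_\infty}$ contains $L$ by Hensel's lemma, so the fraction field of $\widehat{\mathcal{O}}_{B,b_\infty}[[\tau]]$ contains $L(B)(t)$. Thus $q$ is isotropic over both fields, and Theorem \ref{HHK} applies.

\emph{Step 3: choice of the model.} We choose the forms $q_x$ of Section \ref{sec_sec} so that (\ref{adm}) holds, together with the following condition: if $\overline{q}_x$ has rank less than five, then it is isotropic over the residue field of every point of $C_K$ above $x$. A closed point $x\in C$ either is of the form $b_\kappa$, with $b\in B$ closed, or corresponds to a closed point of $\mathbb{A}^1_F$. There are three cases.
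\begin{itemize}
\item[-] Let $x=b_\kappa$ with $b\notin T\cup\{b_\infty\}$, or let $x\in\mathbb{A}^1_F$ be a point where no $a_i$ vanishes. Then all the $a_i$ are units at $x$, and we take $q_x=q$.
\item[-] Let $x=b_\kappa$ with $b\in T\cup\{b_\infty\}$. Then $q$ is isotropic over the completion at $x$. For $b\in T$ this holds because the $g_i$ are squares there, by (\ref{gi}). For $b=b_\infty$ it holds because the completion contains $L$. So one of the residue forms is isotropic over $\kappa(x)$, and we take it as $\overline{q}_x$.
\item[-] Let $x\in\mathbb{A}^1_F$ be a zero of $a_i$. We take $\overline{q}_x=r_x$. Let $K'$ be the residue field of a point of $C_K$ above $x$, and $\mathcal{O}'$ its valuation ring. The induced $K'$-point of $B$ extends to an $\mathcal{O}'$-point. It must specialize to $b_\infty$, since otherwise (\ref{gi}) would give $0=g_i(x)\in 1+\tau\mathcal{O}'$. By Hensel's lemma $K'$ contains $L$. As it also contains $F(x)$, the form $r_x$ is isotropic over $K'$.
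\end{itemize}
Hence $\mathcal{X}^-_K$ has a rational point over each point of $C_K$ where the fiber of $\mathcal{X}_K$ is singular, and this point lifts to a formal section. By Step 2 the generic fiber of $\mathcal{X}_K$ is rational, so it satisfies weak approximation. Approximating these finitely many formal sections, we get a section of $\mathcal{X}^-_K\rightarrow C_K$.

\emph{Step 4: conclusion.} Let $Y$ be the variety given by Proposition \ref{sections}. Spread it out to a smooth geometrically integral $k$-variety $\mathcal{Y}$ with a dominant morphism
$$
(\tau,\gamma):\mathcal{Y}\longrightarrow\mathbb{A}^1\times\Pic^d_B
$$
whose generic fiber is geometrically integral and geometrically rational. Since $Y(K)\neq\emptyset$, Remark \ref{large} shows that $\mathcal{Y}(k)$ is non empty, and hence dense.

Let $Z$ be the fiber of $\gamma$ through a general $k$-point. It is smooth and geometrically integral, and $\tau:Z\rightarrow\mathbb{A}^1$ is dominant with rational general geometric fiber. By the theorem of Graber--Harris--Starr \cite{GHS03}, a smooth compactification of $Z$ is geometrically rationally connected. Proposition \ref{Kol} yields a $k(s)$-point of $Z$ with $\tau=\tau(s)\notin k$. This is a $k(s)$-point of $Y$, that is a section of $\mathcal{X}^+$ over $B_{k(s)}$. Its generic point is a zero of $q$ over $F(s)$, with $t=f\cdot\tau(s)$.
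\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
The condition is necessary because $F$ is infinite. Conversely, assume that $\mathcal{Q}^h$ has a smooth point, say over $t=0$. Take a formal arc through it which is not contained in the fiber. In a suitable parameter $z$ we have $t=cz^e$ along the arc, with $c\in F^*$ and $e\geq 1$.

Substitute $t=cs^{2e}$. Then $q$ is isotropic over $F((s))$, and the entries of a diagonalization of $q$ over $F(t)$ have even order at $s=0$. So $q$ comes from a unimodular form over $F[s]_{(s)}$ with isotropic reduction. Lift an orthogonal basis of the reduction whose first two vectors span a hyperbolic plane to an orthogonal basis over $F[s]_{(s)}$. After clearing denominators, the first five vectors span a subform as in Proposition \ref{main_large}. We conclude by Remark \ref{Enr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC} (ii)]
The $k$-points of $\mathcal{Q}^h$ are dense. So there are affine coordinates $(u,t)$ on $\mathbb{P}^2$ such that $q(u,t)$ is regular, non degenerate and isotropic at the origin. The quadric bundle defined by $q(u,0)$ is geometrically rational by Tsen's theorem, and it has a smooth point. By Proposition \ref{Kol}, the form $q(u(v),0)$ is isotropic over $F=k(v)$ for some non constant $u(v)\in F$. By Theorem \ref{thB} the quadric bundle over $\mathbb{P}^1_F$ defined by $q(u(v),t)$ is $F$-unirational. Hence $\mathcal{Q}^h$ is $k$-unirational.
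\end{proof}

\section{Twisted sheaves of rank two}\label{sec_tw}
From now on $k$ is a finite field of odd characteristic $p$. In this section we give a criterion for a ramified Brauer class to have index at most two. We refer to \cite{Lie08}, \cite{Lie11b} and \cite{Lie15} for twisted sheaves and their moduli.

Let $S$ be a smooth projective geometrically integral surface over $k$, $D\subset S$ a smooth divisor, and $\alpha\in\Br(k(S))[2]$ a class unramified off $D$. Let $\mathcal{S}\rightarrow S$ be the square root stack along $D$, and $\mathcal{D}\subset\mathcal{S}$ the reduced preimage of $D$. The class $\alpha$ extends to $\Br(\mathcal{S})[2]$ \cite[Proposition 3.2.1]{Lie11a}. Fix a $\mu_2$-gerbe $\mathscr{S}\rightarrow\mathcal{S}$ representing it, and let $\mathscr{D}\subset\mathscr{S}$ be the preimage of $\mathcal{D}$. A sheaf on $\mathscr{S}$ is twisted if $\mu_2$ acts on it by the non trivial character. The index of $\alpha$ divides two if and only if there is a twisted sheaf of rank two.

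The stabilizer of a geometric point of $\mathscr{D}$ is an abelian group of order four containing $\mu_2$. Exactly two of its characters are non trivial on $\mu_2$. These characters form an \'etale double cover $\widetilde{D}\rightarrow D$, which may be split.

Since $\Br(\widetilde{D})=0$, there is a line bundle $\mathcal{L}$ on $\mathscr{D}\times_D\widetilde{D}$ on which the stabilizers act by the tautological character. Tensoring with $\mathcal{L}$ and pushing forward is an equivalence $M\mapsto W_M$ from sheaves on $\widetilde{D}$ to twisted sheaves on $\mathscr{D}$. We say that $W_M$ is balanced if $M$ is a line bundle. Equivalently, $W_M$ is a rank two bundle and both characters occur in each fiber. In this case
\begin{equation}\label{norm}
\det W_{M\otimes M'}\cong\det W_M\otimes\Nm_{\widetilde{D}/D}M'\qquad\text{for } M'\in\Pic(\widetilde{D}).
\end{equation}
Fix an ample divisor $H$ on $S$.

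\begin{Remark}\label{simple}
Let $W,W'$ be balanced bundles over $\overline{k}$. A map $W(-nH)\rightarrow W'$ is a section of a line bundle on $\widetilde{D}$, and its determinant is the norm of this section. So for $n\gg 0$ the determinant of a general such map has simple zeros on $D$.
\end{Remark}

\begin{Proposition}\label{index}
Assume that $H^0(S,\omega_S)=0$ and that $\alpha$ has index at most two over $\overline{k}(S)$. Assume also that there are a balanced bundle $W$ on $\mathscr{D}$ and a line bundle $N$ on $\mathcal{S}$, both defined over $k$, with $\det W\cong N_{|\mathscr{D}}$. Then $\alpha$ has index at most two.
\end{Proposition}
\begin{proof}
Let $\mathcal{M}$ be the stack of torsion free twisted sheaves $V$ of rank two with $\Ext^2(V,V)=0$. It is a smooth algebraic stack over $k$. We will find a connected component of $\mathcal{M}_{\overline{k}}$ fixed by Frobenius. In the first three steps we work over $\overline{k}$.

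\emph{Step 1: there is a twisted vector bundle $V$ with $V_{|\mathscr{D}}\cong W$ and $\det V\cong N$.} By hypothesis there is a twisted sheaf of rank two. Its double dual $V_0$ is locally free. Suppose that only one character occurs in $V_0$ along some component of $\mathscr{D}$. We then replace $V_0$ by the kernel of a surjection onto a line bundle on that component. This multiplies one of the two copies of the character by the conormal character, which is not trivial. So we may assume that $V_{0|\mathscr{D}}$ is balanced. The stabilizers then act trivially on $\det V_0\otimes N^{-1}$, which is therefore a line bundle on $S$.

For $n\gg 0$ choose $u:W(-nH)\rightarrow V_{0|\mathscr{D}}$ whose determinant has a reduced zero scheme $Z\subset D$. By Bertini's theorem, $\det u$ extends to a section of $\det V_0\otimes N^{-1}(2nH)$ with smooth zero curve $\Gamma$. This curve meets $D$ transversally along $Z$.

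The line bundle quotients of $V_{0|\Gamma}$ are the rational points of a conic over $\overline{k}(\Gamma)$, which is split by Tsen's theorem. Formally near each point of $Z$, the bundle $V_{0|\Gamma}$ is a sum of two line bundles, one for each character. By weak approximation there is a line bundle quotient $Q$ of $V_{0|\Gamma}$ with $Q_{|\mathscr{D}}=\coker u$. The kernel of $V_0\rightarrow Q$ is locally free, has determinant $N(-2nH)$, and restricts to $W(-nH)$ on $\mathscr{D}$. Its twist by $nH$ is the required bundle.

\emph{Step 2: modifications at points.} Let $V$ be a twisted vector bundle of rank two. Given $m$ distinct points off $D$, and a line in the fiber of $V$ at each of them, let $V'\subset V$ be the subsheaf of sections taking values in these lines. These sheaves form an irreducible family $\mathcal{G}_m(V)$.

By Serre duality, $\Ext^2(V',V')$ is dual to the subspace of $\Hom(V,V\otimes\omega_{\mathcal{S}})$ preserving the chosen lines. Since $H^0(\mathcal{S},\omega_{\mathcal{S}})=H^0(S,\omega_S)=0$, a non zero element of $\Hom(V,V\otimes\omega_{\mathcal{S}})$ is not scalar. So it does not preserve a general line at a general point. Hence $V'\in\mathcal{M}$ as soon as
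$$
m_0=\dim\Hom(V,V\otimes\omega_{\mathcal{S}})
$$
of the points and lines are general. Thus for $m\geq m_0$ the family $\mathcal{G}_m(V)$ meets exactly one connected component $\mathcal{M}_m(V)$ of $\mathcal{M}_{\overline{k}}$.

\emph{Step 3: comparison with the conjugate.} Let $V_1$ be the bundle of Step 1, and $V_2$ its conjugate under the Frobenius of $\overline{k}/k$. Both have determinant $N$ and restrict to $W$, and they have the same $m_0$. We claim that $\mathcal{M}_m(V_1)=\mathcal{M}_m(V_2)$ for some $m$.

For $n\gg 0$ set $E=V_1(-nH)$, and choose $u:W(-nH)\rightarrow W$ whose determinant has a reduced zero scheme $Z\subset D$. By Serre vanishing $u$ lifts to maps $u_i:E\rightarrow V_i$, for $i=1,2$. Moreover, the $1$-jet of the lift at any given point off $D$ can be prescribed. The $1$-jets for which $\det u_i$ vanishes to order at least two have codimension three. So for general lifts the curves $\Gamma_i=\{\det u_i=0\}\in|2nH|$ are smooth, and meet $D$ transversally along $Z$. The sheaf $Q_i=\coker u_i$ is a twisted line bundle over $\Gamma_i$, with $Q_{i|\mathscr{D}}=\coker u$.

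Fix a non zero twisted vector bundle $G$ defined over $k$. By conjugation $\chi(G,V_1)=\chi(G,V_2)$, and so $\chi(G,Q_1)=\chi(G,Q_2)$. Let $\mathcal{P}$ be the stack of pairs $(\Gamma,Q)$ where:
\begin{itemize}
\item[-] $\Gamma\in|2nH|$ is smooth and cuts out $Z$ on $D$;
\item[-] $Q$ is a twisted line bundle over $\Gamma$, with the same characters as $\coker u$ along $Z$, and with $\chi(G,Q)=\chi(G,Q_1)$.
\end{itemize}
The stack $\mathcal{P}$ is smooth over the irreducible variety of such curves. Two objects over the same $\Gamma$ differ by a line bundle of degree zero on $\Gamma$, which is connected. So the non empty fibers are irreducible, and $\mathcal{P}$ is irreducible. Replace $\mathcal{P}$ by a quasi-compact open substack containing both pairs $(\Gamma_i,Q_i)$.

For $e\gg 0$ and all $(\Gamma,Q)\in\mathcal{P}$ we have
$$
\Hom(Q(-eH),E)=0,\qquad \Ext^2(Q(-eH),E)^\vee=\Hom(E,Q(-eH)\otimes\omega_{\mathcal{S}})=0.
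$$
Hence the extensions
$$
0\rightarrow E\rightarrow V'\rightarrow Q(-eH)\rightarrow 0
$$
form a flat family, parametrized by a vector bundle over $\mathcal{P}$. Embed $Q_i(-eH)$ in $Q_i$ by a general member of $|eH|$. Its preimage in $V_i$ is such an extension, and it belongs to $\mathcal{G}_{m_1}(V_i)$ with $m_1=2neH^2$.

Now modify the members of this family, as in Step 2, at $m_0$ further points off $D\cup\Gamma$. The resulting family is still irreducible. By Step 2 it contains members of $\mathcal{G}_m(V_i)$ lying in $\mathcal{M}$, for $i=1,2$ and $m=m_0+m_1$. This proves the claim.

\emph{Step 4: conclusion.} The component $\mathcal{M}_m(V_1)$ is fixed by Frobenius, so it comes from a geometrically integral open substack of $\mathcal{M}$. This substack has affine stabilizers, and therefore receives a morphism from a geometrically integral $k$-variety \cite[Section 2]{Lie15}. By the Lang--Weil estimates it has a point over an extension $k'/k$ of odd degree. So $\alpha$ has index at most two over $k'(S)$. An extension of odd degree does not change the index of a class of order two.
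\end{proof}

\section{Quadric bundles over finite fields}\label{sec_ff}
Let $F=k(B)$ be the function field of a curve over the finite field $k$. We construct two base changes after which Proposition \ref{index} applies.

\begin{Lemma}\label{kummer}
Let $a_1,\dots,a_5\in F(t)^*$. There are a non constant substitution $t=\varphi(s)\in F(s)$, a birational morphism $S\rightarrow B\times\mathbb{P}^1_s$ from a smooth projective surface, and a smooth divisor $D\subset S$ such that:
\begin{itemize}
\item[(i)] each $a_i$ has even order along every curve not contained in $D$;
\item[(ii)] each component of $D$ is either exceptional over $B\times\mathbb{P}^1_s$, or finite and separable over $\mathbb{P}^1_s$.
\end{itemize}
\end{Lemma}
\begin{proof}
After translating $t$ we may assume that the $a_i$ are units at the point $t=0$ of $\mathbb{P}^1_F$. Choose a sequence of blow-ups $S_0\rightarrow B\times\mathbb{P}^1_t$ such that the supports of the divisors of $t,a_1,\dots,a_5$ form a simple normal crossing divisor. Let $\Delta$ be the union of the supports of the divisors of the $a_i$. The zero curves of $t$ through a point of $\Sing(\Delta)$ are components of $\Delta$, and so are vertical over $B$. Hence, if $f\in F^*$ vanishes to high order along the image of $\Sing(\Delta)$, the function $\theta=f/t$ is regular and vanishes at each point of $\Sing(\Delta)$.

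We also require that $\theta$ is not a $p$-th power on any horizontal component $\Gamma\neq\{t=\infty\}$ of $\Delta$. If $k(\Gamma)/F$ is inseparable this is automatic: then $F\subset k(\Gamma)^p$, while $t$ generates $k(\Gamma)$ over $F$. If $k(\Gamma)/F$ is separable, the requirement excludes at most one class of $f$ in $F^*/F^{*p}$. This group is infinite, and each class contains functions with the required vanishing. So a suitable $f$ exists.

Let $z\in\Sing(\Delta)$, and let $x,y$ be local equations of the two branches. Take the minimal generators of the ideal spanned by the monomials in the Taylor series of $\theta$. We get a finite sum over distinct monomials
\begin{equation}\label{newton}
\theta=\sum c_{ij}x^iy^j,\qquad c_{ij}\in\mathcal{O}_{S_0,z}^*,\quad (i,j)\neq(0,0).
\end{equation}
Let $M\geq 2$ be a power of two larger than all the exponents occurring in (\ref{newton}), for all $z$. Substitute $t=fs^{-M}$, so that $\theta=s^M$.

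Choose a sequence of blow-ups $S\rightarrow B\times\mathbb{P}^1_s$ on which the divisors of the $a_i$ have simple normal crossing support. For a curve $\Gamma\subset S$ let $e(\Gamma)\in(\mathbb{Z}/2)^5$ be the vector of the orders of the $a_i$ along $\Gamma$. Let $D$ be the union of the curves with $e(\Gamma)\neq 0$.

We claim that $e(\Gamma_1)=e(\Gamma_2)$ whenever two components $\Gamma_1,\Gamma_2$ of $D$ meet. Suppose not. Then the two vectors are linearly independent. Let $\nu:F(s)^*\rightarrow\mathbb{Z}^2$ be the rank two valuation attached to $\Gamma_1$ and a point of $\Gamma_1\cap\Gamma_2$. The $\nu(a_i)$ generate $\mathbb{Z}^2$ modulo $2$. So the center of $\nu$ on $S_0$ is a point $z\in\Sing(\Delta)$, and $\nu(x),\nu(y)$ generate $\mathbb{Z}^2$ modulo $2$. They are therefore linearly independent, and form a basis modulo $M$. By (\ref{newton}) we get
$$
M\nu(s)=\nu(\theta)=i\nu(x)+j\nu(y)
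$$
with $0\leq i,j<M$ not both zero, which is a contradiction.

Now blow up the singular points of $D$. By the claim the new exceptional curves have $e=0$. So $D$ becomes smooth, and (i) holds.

Let $\Gamma'$ be a non exceptional component of $D$. If $\Gamma'$ is vertical over $B$, then (ii) is clear. Otherwise it lies over a horizontal component $\Gamma$ of $\Delta$, and $\Gamma\neq\{t=\infty\}$ because $M$ is even. The extension $k(\Gamma')/k(\Gamma)$ is separable, so $\theta=s^M$ is not a $p$-th power on $\Gamma'$. Then neither is $s$, which proves (ii).
\end{proof}

The second base change must avoid a finite set, which may contain all the points of $\mathbb{P}^1_k$ of small degree.

\begin{Lemma}\label{even}
For every finite Galois stable set $\Sigma\subset\mathbb{P}^1(\overline{k})$ there is a finite separable $k$-morphism $\psi:\mathbb{P}^1\rightarrow\mathbb{P}^1$ of even degree which is \'etale over $\Sigma$.
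\end{Lemma}
\begin{proof}
Take $n$ odd with $|k|^n>|\Sigma|$, and an irreducible polynomial $P\in k[s]$ of degree $2n$ with a root $w$. Distinct monic polynomials of degree $n$ take distinct values at $w$. So one of them, say $A$, satisfies $A(w)^p\notin\Sigma$. Write $P=AE+R$ with $\deg R<n$. For $c\in\{0,1\}$ set
$$
\psi_0=A^p-(s+c)R^p,\qquad\psi_1=1+(s+c)E^p.
$$
Then $\psi_0'\psi_1-\psi_0\psi_1'=-P^p$. For at least one of the two values of $c$ we have $\psi_1(w)\neq 0$, and then $\psi_0,\psi_1$ are coprime. The function $\psi=\psi_0/\psi_1$ has even degree $pn+1$ and a simple zero at infinity. So it is ramified only at the roots of $P$. Finally, $R(w)=-A(w)E(w)$ gives $\psi(w)=A(w)^p\notin\Sigma$.
\end{proof}

\begin{Proposition}\label{main_ff}
Every quadratic form $q$ of rank five over $F(t)$ becomes isotropic under a non constant substitution $t\in F(s)$.
\end{Proposition}
\begin{proof}
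After scaling we may assume that $q=\langle a_1,\dots,a_5\rangle$ has determinant one. Then $q\perp\langle -1\rangle$ is an Albert form. Its Clifford invariant $\alpha$ is a sum of symbols in $-1$ and the $a_i$. By Albert's theorem, over any extension field $\alpha$ has index at most two if and only if $q\perp\langle -1\rangle$ is isotropic. By the Tsen--Lang theorem this holds over the function field of any surface over $\overline{k}$.

\emph{Step 1: reduction of the index.} Let $S$ and $D$ be as in Lemma \ref{kummer}. Then $\alpha$ is unramified off $D$, and we use the notation of Section \ref{sec_tw}. Choose a balanced bundle $W$ over $k$. A suitable sum of components of $\mathcal{D}$ defines a line bundle $N$ on $\mathcal{S}$ having the same characters as $\det W$ along $\mathscr{D}$. So
$$
J=\det W\otimes N^{-1}_{|\mathscr{D}}
$$
is a line bundle on $D$.

Each exceptional curve of $S\rightarrow B\times\mathbb{P}^1_s$ is a projective line over its field of constants. The total transform of the exceptional divisor of one blow-up has degree $-1$ on the corresponding curve, and degree zero on the later ones. Hence $\Pic(S)$ surjects onto the product of the Picard groups of the exceptional curves. Twisting $N$, we may assume that $J$ is trivial on the exceptional components of $D$.

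By Lemma \ref{kummer} (ii) there is a finite Galois stable set $\Sigma\subset\mathbb{P}^1_s(\overline{k})$ outside of which $S\rightarrow\mathbb{P}^1_s$ is smooth and $D\rightarrow\mathbb{P}^1_s$ is \'etale. Let $\psi$ be as in Lemma \ref{even}, and denote the base change by $\psi$ with a prime. Then $S'$ and $D'$ are smooth, and $\mathcal{S}'$ is the square root stack along $D'$. Moreover, $S'$ is birational to $B\times\mathbb{P}^1$, so $H^0(S',\omega_{S'})=0$.

We claim that $J'$ is a norm from $\widetilde{D}'$. It is trivial over the exceptional components of $D$. Let $\Gamma$ be any other component. The branch loci of $\Gamma\rightarrow\mathbb{P}^1$ and of $\psi$ are disjoint, and $\mathbb{P}^1_{\overline{k}}$ is simply connected. So $\psi$ is linearly disjoint from each geometric component of $\Gamma$, and $\Gamma'$ is irreducible, of even degree over $\Gamma$. The Artin symbol of $J'$ in $\widetilde{\Gamma}'/\Gamma'$ equals that of
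$$
\Nm_{\Gamma'/\Gamma}J'=J^{\otimes\deg\psi}
$$
in $\widetilde{\Gamma}/\Gamma$, and is therefore trivial. By class field theory, a line bundle with trivial Artin symbol in an \'etale double cover is a norm. This proves the claim.

By (\ref{norm}) we can now modify $W'$ so that $\det W'\cong N'_{|\mathscr{D}'}$. Proposition \ref{index} shows that $\alpha$ has index at most two over $k(S')$.

\emph{Step 2: local isotropy.} Let $\Gamma\subset S'$ be a curve. We show that $q$ is isotropic over the completion of $k(S')$ along $\Gamma$. If $\Gamma\not\subset D'$, then all the $a_i$ have even order along $\Gamma$. So $q$ has a residue form of rank five over the global field $k(\Gamma)$, and such a form is isotropic.

If $\Gamma\subset D'$, then three of the $a_i$, say $a_1,a_2,a_3$, have orders of the same parity along $\Gamma$. No other component of $D'$ meets $\Gamma$. So $a_2/a_1$ and $a_3/a_1$ are units up to squares in the local ring of $S'$ at each point of $\Gamma$. The residue form of $\langle 1,a_2/a_1,a_3/a_1\rangle$ is then unimodular, and hence isotropic, at every place of $k(\Gamma)$. By the Hasse--Minkowski theorem it is isotropic over $k(\Gamma)$. In both cases we conclude by Hensel's lemma.

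\emph{Step 3: conclusion.} By Step 1 the form $q$ represents $1$ over $k(S')$. Since it has determinant one, we get $q\cong\langle 1\rangle\perp c\langle 1,a,b,ab\rangle$. This is a subform of rank five of the Pfister form
$$
\Phi=\langle 1,a\rangle\otimes\langle 1,b\rangle\otimes\langle 1,c\rangle.
$$
Over any extension field, $q$ is isotropic if and only if $\Phi$ is hyperbolic. By \cite[Theorem 12.2]{MS82} this is equivalent to the vanishing of the symbol $(-a,-b,-c)$ in $H^3(\,\cdot\,,\mathbb{Z}/2)$. By Step 2 all the residues of this symbol on $S'$ vanish, and by Theorem \ref{Kato} it is zero. So $q$ is isotropic over $k(S')$, which is a rational function field in one variable over $F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA} and Corollary \ref{corC} (i)]
Theorem \ref{thA} follows from Proposition \ref{main_ff}, applied to a subform of rank five, and from Remark \ref{Enr}. A quadric bundle $\mathcal{Q}^h\rightarrow\mathbb{P}^2_k$ has the same function field as a quadric bundle over $\mathbb{P}^1_F$, with $F=k(u)$. The latter is $F$-unirational by Theorem \ref{thA}, so $\mathcal{Q}^h$ is $k$-unirational.
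\end{proof}

\end{document}
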